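\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbf R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Compressible Prandtl equation with heat conduction]
{Global existence for the 2-D compressible Prandtl equation with heat conduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the unsteady boundary layer of a viscous, heat conducting ideal gas on a flat plate. We prove that monotonic data of arbitrary size generate a global weak solution whose wall shear is positive almost everywhere. This holds for every Mach number and Prandtl number, for the usual viscosity laws, and for both insulated and isothermal plates.
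\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the compressible Prandtl system in $\R_+\times(0,L)\times\R_+$:
\begin{equation}\label{eq:P}
\left\{\begin{aligned}
&\pa_t\rho+\pa_x(\rho u)+\pa_y(\rho v)=0,\qquad \rho\theta=1,\\
&\rho(\pa_tu+u\pa_xu+v\pa_yu)=\pa_y(\mu(\theta)\pa_yu),\\
&\rho(\pa_t\theta+u\pa_x\theta+v\pa_y\theta)=\pa_y(\kappa(\theta)\pa_y\theta)+b\,\mu(\theta)(\pa_yu)^2,\\
&u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to+\infty}(u,\theta)=(1,1),
\end{aligned}\right.
\end{equation}
with $(u,\theta)$ prescribed at $t=0$ and at the inflow boundary $x=0$. Here $(u,v)$, $\rho$ and $\theta$ are the velocity, density and temperature of an ideal gas near a flat plate in a uniform stream. The constant $b=(\gamma-1)\mathrm{Ma}^2\ge0$ measures the Mach number, and $\mu/\kappa$ is the Prandtl number. The plate is either insulated or kept at a constant temperature:
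\[
\mathrm{(N)}\quad \pa_y\theta|_{y=0}=0,\qquad\text{or}\qquad \mathrm{(D)}\quad \theta|_{y=0}=\theta_w>0.
\]

For incompressible flow, Oleinik \cite{OS} constructed classical solutions under the condition $\pa_yu>0$, provided that the time interval or the plate is short. Without monotonicity the linearized problem can be ill-posed in Sobolev spaces \cite{GD}. Oleinik and Samokhin asked whether the restriction on time and length can be removed. Xin and Zhang \cite{XZ} removed it for weak solutions, under a favorable pressure gradient. Wang and Zhang \cite{WZ} treated the equation in Crocco variables as a kinetic equation, and deduced a blow-up criterion from hypoelliptic regularity theory. Xin, Zhang and Zhao \cite{XZZ} proved uniqueness and interior regularity of the weak solutions. Recently Jia, Lei and Yuan \cite{JLY} obtained smoothness up to the wall, and with it global classical solutions for a uniform stream.

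For isentropic flow, the density in the layer is a given function of $(t,x)$, and the problem remains scalar. We refer to \cite{WXY} for local solutions, to Ding and Gong \cite{DG} for global weak solutions, and to \cite{QL} for small global solutions in Sobolev spaces. Much less is known when heat conduction is included. Liu, Wang and Yang \cite{LWY} derived the coupled system and proved local existence for monotonic data. Wang and Zhao \cite{WZh} proved local well-posedness in Gevrey class 2 without monotonicity. We know of no global existence theorem for the unsteady coupled system, and this is the problem we address.

To describe the obstruction, we take $\eta=u$ as an independent variable and set
\[
\sigma=1-\eta,\qquad n=\frac{\rho}{\pa_yu},\qquad A=\frac{\mu(\theta)}{\theta},\qquad \beta=\frac{\kappa(\theta)}{\mu(\theta)},\qquad \tau=\mu\,\pa_yu=\frac An .
\]
Thus $\tau$ is the shear stress, and $n\,d\eta=\rho\,dy$ is the mass carried by velocities in $d\eta$. With $\cT=\pa_t+\eta\pa_x$, the material derivative becomes $\cT+n^{-1}\tau_\eta\pa_\eta$, and \eqref{eq:P} becomes Crocco's system
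\begin{equation}\label{eq:C}
\cT V=\pa_\eta F+(0,b\tau),\qquad V=(n,n\theta),\qquad F=\big(-\tau_\eta,\ \beta\tau\theta_\eta-\theta\tau_\eta\big),
\end{equation}
for $0<\eta<1$. At $\eta=0$ we have $\tau_\eta=0$, together with $\theta_\eta=0$ or $\theta=\theta_w$. At $\eta=1$ we have $\tau=0$ and $\theta=1$. A smooth solution of \eqref{eq:C} gives a solution of \eqref{eq:P} through $y=\int_0^\eta n\theta\,d\eta'$ and $v=\cT y+\theta\tau_\eta$. The first equation of \eqref{eq:C} reads
\[
\cT\tau=A^{-1}\tau^2\tau_{\eta\eta}+\tau\,\cT\log A(\theta).
\]
If $\mu$ is proportional to $\theta$, the last term vanishes and we recover the incompressible equation. For any other law this term contains $\theta_{\eta\eta}$. The comparison principle and the $BV$ estimate behind \cite{XZ,DG} are then no longer available.

We now state our assumptions. Fix $\theta_*\in(0,1]$, with $\theta_*\le\theta_w$ in case (D). The coefficients $\mu,\kappa$ are smooth on $[\theta_*,\infty)$, and for some $K\ge1$ they satisfy there
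\begin{equation}\label{ass:mu}
K^{-1}\le\mu\le K\theta,\qquad \theta|\mu'|\le K\mu,\qquad K^{-1}\le\beta\le K.
\end{equation}
This includes constant viscosity, $\mu=\theta^\alpha$ with $0\le\alpha\le1$, and Sutherland's law, each with any Prandtl number. Let $\Psi(r)=r^2+r^4$, and for $a>0$ define
\begin{align*}
H&=\sigma^{\frac12}n\big(1+|\log(\sigma n)|\big)+\sigma^{-a}n\,\Psi(\theta-1),\\
D&=\sigma^{-\frac32}\tau\big(\log(2+\tau)+\theta^4\big)+\sigma^{\frac12}\frac{\tau_\eta^2}{\tau}+\sigma^{-a}\tau\theta^2\theta_\eta^2 .
\end{align*}
The initial data $V^0(x,\eta)$ and the inflow data $V^{\rm in}(t,\eta)$ are measurable, with $n>0$ and $\theta\ge\theta_*$. We assume that for some $a>0$,
\begin{equation}\label{ass:data}
\int_0^L\!\!\int_0^1H(V^0)\,d\eta dx+\int_0^T\!\!\int_0^1H(V^{\rm in})\,d\eta dt<\infty\quad\text{for all }T>0.
\end{equation}
Since \eqref{ass:data} persists when $a$ decreases, we fix $a\le 1/(2K(1+K)^2)$.

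As in \cite{XZ}, weak solutions are defined in Crocco variables. Write $Q_T=(0,T)\times(0,L)$. A pair $(n,\theta)$ of positive measurable functions is a \emph{global weak solution} if the following three conditions hold.
\begin{itemize}
\item[(i)] For all $T>0$ and $\eta_0<1$, we have $\tau,\theta\in L^1(Q_T;W^{1,1}(0,\eta_0))$ and $V,\theta\tau_\eta,\tau\theta_\eta\in L^1(Q_T\times(0,\eta_0))$.
\item[(ii)] For a.e.\ $(t,x)$, we have $(\tau,\theta)\to(0,1)$ as $\eta\to1$, and $\theta|_{\eta=0}=\theta_w$ in case (D).
\item[(iii)] For all $\varphi=(\varphi_1,\varphi_2)\in C_c^\infty([0,\infty)\times[0,L)\times[0,1))$, with $\varphi_2=0$ near $\eta=0$ in case (D),
\begin{equation}\label{eq:weak}
\iiint\big(V\cdot\cT\varphi-F\cdot\pa_\eta\varphi+b\tau\varphi_2\big)+\iint V^0\cdot\varphi|_{t=0}+\iint\eta V^{\rm in}\cdot\varphi|_{x=0}=0.
\end{equation}
\end{itemize}

Our first result gives existence with no restriction on the time, the length of the plate or the size of the data.

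\begin{theorem}\label{thm:1}
Let $L>0$ and $b\ge0$, and assume \eqref{ass:mu} and \eqref{ass:data}. Under either of the conditions {\rm(N)} and {\rm(D)}, the system \eqref{eq:C} has a global weak solution. It satisfies $\theta\ge\theta_*$ and, for every $T>0$,
\begin{equation}\label{eq:main}
\operatorname*{ess\,sup}_{0<t<T}\int_0^L\!\!\int_0^1H\,d\eta dx+\int_{Q_T}\!\int_0^1D\,d\eta dxdt\le C_T.
\end{equation}
\end{theorem}

The second result says that the coupling with the temperature does not destroy monotonicity.

\begin{theorem}\label{thm:2}
The solution constructed in Theorem \ref{thm:1} has the following properties. For a.e.\ $(t,x)$, the functions $\tau$ and $\theta$ are continuous on $[0,1]$, and $\tau>0$ on $[0,1)$. Moreover,
\begin{equation}\label{eq:main2}
\int_{Q_T}\Big(|\log\tau(t,x,0)|+\sup_{0\le\eta<1}\big(\sigma^{-\frac12}\tau+\sigma^{-a}(\theta-1)^2\big)\Big)dxdt\le C_T.
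\end{equation}
In particular, for a.e.\ $(t,x)$ the velocity profile defined by $y=\int_0^un\theta\,d\eta$ is $C^1$ with $\pa_yu>0$ wherever $u<1$, including at the wall.
\end{theorem}

\begin{remark}
Condition \eqref{ass:data} allows exponential, Gaussian and algebraic ($y^{-m}$, $m>2$) convergence of $u$ to $1$. It requires no regularity in $x$ or $t$, no pointwise bounds on $\pa_yu$, and no upper bound on $\theta$. The same proof applies to $x$-periodic flows.

These theorems extend the existence theorem of \cite{XZ}, for a uniform stream, to the heat conducting system. We do not prove uniqueness or smoothness of the solution, and separation is excluded only outside a null set of $(t,x)$.
\end{remark}

The proof starts from the idea of \cite{WZ}: the system \eqref{eq:C} is kinetic, so that diffusion in $\eta$ and transport together produce regularity in $x$. The H\"older and Schauder estimates used there need pointwise bounds on $\tau$, which we do not have. Our substitute is an $H$-theorem for the weighted Boltzmann entropy $\sigma^{1/2}n\log(\sigma n)$. The concavity of the weight produces the dissipation $\tau\log\tau$, which controls the viscous heating and the flux at the wall. The error caused by $A(\theta)$ is absorbed by a temperature moment with the convex weight $\sigma^{-a}$.

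These bounds involve no $x$-derivative. Compactness in $x$ comes from hypoellipticity, in the form of velocity averaging \cite{GLPS}. We apply it to renormalized quantities, in the spirit of DiPerna and Lions \cite{DL}, and prove it with the div--curl lemma of Murat and Tartar \cite{Mu,Ta}. The approximate solutions are obtained by splitting transport from diffusion, as in \cite{XZ}.

\section{The vertical problem}

In this section we solve \eqref{eq:C} without the transport term and with a truncated heat source. Note that \eqref{ass:mu} gives
\begin{equation}\label{eq:A}
(K\theta)^{-1}\le A\le K,\qquad \theta|A'|\le(K+1)A.
\end{equation}

\subsection{Linear parabolic estimates}
We use three classical facts \cite{LSU,Lie,Ar} on the equation $f_t=(Bf_z)_z+g$ in $(0,1]\times\R$. Here $B$ is measurable and lies between two positive constants, $g$ is bounded, and H\"older spaces are parabolic.

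\begin{itemize}
\item[(P1)] For bounded Lipschitz initial data there is a unique bounded weak solution, and it obeys the maximum principle. It is bounded in $C^\alpha([0,1]\times\R)$, where $\alpha\in(0,1)$ and the bound depend only on the bounds for $B$, $g$ and the data.
\item[(P2)] Let $B\in C^\alpha$. The $C^\alpha$ norm of $f_z$ on $[0,1]\times[z-1,z+1]$ is bounded by a constant times $\sup(|f|+|g|)+\|f(0)\|_{C^{1+\alpha}}$, taken over the box of twice the width. On $t\ge t_0>0$ the last term is not needed. On $t\ge t_0$ we also use the local Schauder estimates of higher order, up to a Dirichlet or Neumann boundary.
\item[(P3)] The fundamental solution $\Gamma$ is bounded above and below by Gaussians. Consequently, if $\varsigma>0$ and $\log\varsigma$ is Lipschitz, then $\int\Gamma(t,z;t',z')\varsigma(z')dz'$ is comparable to $\varsigma(z)$, uniformly for $0\le t'<t\le1$.
\end{itemize}

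\subsection{Admissible profiles}
We call a profile $(n,\theta)(\eta)$ \emph{admissible} if
\begin{itemize}
\item $\log(\sigma n)$ and $\theta$ are bounded Lipschitz functions of $s=-\log\sigma$;
\item $\theta\ge\theta_*$ and $|\theta-1|\le C\sigma$;
\item $\theta(0)=\theta_w$ in case (D).
\end{itemize}
The mass variable $z=\int_0^\eta n\,d\eta'$ is then a bi-Lipschitz function of $s\in[0,\infty)$. We write $\eta=u(z)$, so that $\sigma=1-u$, $\omega:=u_z=1/n$ and $\tau=A\omega$. For $R>0$, the vertical problem on $z>0$ is
\begin{equation}\label{eq:V}
u_t=(A\omega)_z,\qquad \theta_t=(\beta A\theta_z)_z+g,\qquad g=\min(bA\omega^2,R),
\end{equation}
with $u=0$ at $z=0$, and $\theta_z=0$ or $\theta=\theta_w$ there.

\begin{lemma}\label{lem:V}
Let $(u_0,\theta_0)$ come from an admissible profile, and let $\sigma_0=1-u_0$. Then \eqref{eq:V} has a solution on $[0,1]\times[0,\infty)$ which is classical for $t>0$, with $u,\omega,\theta$ continuous up to $t=0$. It satisfies
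\begin{gather}
\theta\ge\theta_*,\qquad C^{-1}\sigma_0\le\sigma,\,\omega\le C\sigma_0,\qquad|\theta-1|\le C\sigma_0,\label{eq:V1}\\
|\omega_z|+|\omega_{zz}|+|\theta_z|+|\theta_{zz}|\le C(t_0)\sigma_0\quad\text{for }t\ge t_0>0.\label{eq:V2}
\end{gather}
In the variable $\eta$ the solution is admissible at each time, and
\begin{equation}\label{eq:V3}
\pa_tV=\pa_\eta F+\big(0,\min(b\tau,Rn)\big).
\end{equation}
At $\eta=0$ we have $F_1=0$, and also $F_2=0$ in case {\rm(N)}.
\end{lemma}

The constants in this lemma depend on the profile and on $R$. They serve only to justify the computations of Section 3.

\begin{proof}
We reduce linear problems to the whole line by reflection. Coefficients are extended evenly and $u$ oddly. We extend $\theta$ and its source evenly in case (N), and $\theta-\theta_w$ and its source oddly in case (D). The extended $u_0$ is $C^{1,1}$, the function $\log\sigma_0$ is Lipschitz on $\R$, and $|\theta_0-1|\le C\sigma_0$ on $\R$.

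\emph{Existence.} Consider the closed convex set of continuous pairs $(\hat\theta,\hat g)$ on $[0,1]\times[0,\infty)$ with
\[
\theta_*\le\hat\theta\le\sup\theta_0+R,\qquad 0\le\hat g\le R,
\]
endowed with locally uniform convergence. Given such a pair, solve $\theta_t=((\beta A)(\hat\theta)\theta_z)_z+\hat g$, and then $u_t=(A(\theta)u_z)_z$. By (P1), $\theta$ obeys the same bounds as $\hat\theta$ and is uniformly bounded in $C^\alpha$. By (P2), $u_z$ is uniformly bounded in $C^\alpha$. Hence
\[
(\hat\theta,\hat g)\mapsto\big(\theta,\min(bA(\theta)u_z^2,R)\big)
\]
maps the set into a compact subset of itself. It is continuous by the uniqueness in (P1). The Schauder--Tychonoff theorem gives a solution of \eqref{eq:V}.

For $t\ge t_0>0$, (P2) gives $\theta_z\in C^\alpha$. Since $g\in C^\alpha$, the Schauder estimates on the half line give $\theta\in C^{2+\alpha}$, and then $u\in C^{3+\alpha}$, uniformly in $z$.

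\emph{Behavior at infinity.} The function $\sigma$ solves the same linear equation as $u$. By (P3), it is comparable to $\sigma_0$. By (P2), the $C^\alpha$ norm of $\omega$ on a unit box around $z\ge0$ is at most $C\sigma_0(z)$. In particular $|\omega|\le C\sigma_0$, and $\omega\ge c\sigma_0$ on some interval $[0,t_1]$. For $t\ge t_1$ we use
\[
\tau_t=A\tau_{zz}+(A_t/A)\tau,\qquad \tau_z|_{z=0}=u_t|_{z=0}=0,
\]
whose coefficients are bounded. Mollifying $\sigma_0(|z|)$ gives an even function $\varsigma$ comparable to it, with $|\varsigma''|\le C\varsigma$. Then $ce^{-C(t-t_1)}\varsigma$ is a subsolution, and $\omega\ge c\sigma_0$ follows for all $t\le1$.

Since $|g|\le C\sigma_0$, Duhamel's formula and (P3) give $|\theta-1|\le C\sigma_0$. This proves \eqref{eq:V1}. The local Schauder estimates for the linear equations of $\sigma$ and $\theta-1$ give \eqref{eq:V2}.

Admissibility follows from \eqref{eq:V1} and \eqref{eq:V2}. Finally, at fixed $\eta$ we have $z_t=-\tau_\eta$, and $\pa_\eta=n\pa_z$. Hence $n_t=-\tau_{\eta\eta}$ and $n\theta_t+\tau_\eta\theta_\eta=(\beta\tau\theta_\eta)_\eta+ng$, which is \eqref{eq:V3}.
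\end{proof}

\section{Uniform entropy estimates}

In this section $c$ and $C$ depend only on $K,\theta_*,\theta_w,b,a$. In the first two subsections, $(u,\theta)$ is a solution given by Lemma \ref{lem:V} and $t>0$. Integrals in $z$ are over $(0,\infty)$. We set
\[
X=\frac\omega\sigma=\frac1{\sigma n},\qquad W=\frac{\tau_z}{\tau},\qquad Z=\frac{A_z}{A}.
\]
By \eqref{eq:V1} and \eqref{eq:V2}, the functions $\log X$, $W$, $Z$ are bounded and $\sigma$ decays exponentially in $z$. Thus all the integrals below converge, and there are no boundary terms at infinity.

\subsection{Entropy of the shear}

\begin{lemma}\label{lem:shear}
We have
\begin{align*}
&\frac d{dt}\int\sigma^{\frac12}(X-\log X)\,dz+\int A\sigma^{\frac12}\Big(\frac14X^2\log(2+X)+\frac12W^2\Big)dz\\
&\qquad\le C\int A\sigma^{\frac12}\big(1+X^2+\theta^2\theta_z^2\big)dz+C.
\end{align*}
\end{lemma}

\begin{proof}
The integral $\int\sigma^{1/2}X\,dz=\int_0^1(1-u)^{-1/2}du=2$ is constant. It remains to treat $G=\sigma^{1/2}\log X$, which we view as a function of $(\sigma,\omega)$:
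\[
G_\sigma=\sigma^{-\frac12}\Big(\frac12\log X-1\Big),\qquad G_\omega=\sigma^{\frac12}\omega^{-1}.
\]
Since $\sigma_z=-\sigma X$ and $\omega_z=\omega(W-Z)$,
\[
\pa_zG_\sigma=\sigma^{-\frac12}\Big(\frac14X\log X+\frac12(W-Z)\Big),\qquad
\pa_zG_\omega=-\sigma^{\frac12}\omega^{-1}\Big(\frac12X+W-Z\Big).
\]
Moreover $\sigma_t=-\tau_z$, $\omega_t=\tau_{zz}$, $\tau=A\sigma X$ and $\tau_z|_{z=0}=0$. Integrating by parts,
\begin{align*}
\frac d{dt}\int G\,dz&=\int(\tau\,\pa_zG_\sigma-\tau_z\,\pa_zG_\omega)\,dz+\tau G_\sigma|_{z=0}\\
&=\int A\sigma^{\frac12}\Big(\frac14X^2\log X+W^2+XW-Z\Big(\frac X2+W\Big)\Big)dz\\
&\quad+A\omega\Big(\frac12\log\omega-1\Big)\Big|_{z=0}.
\end{align*}
The boundary term is at least $-C$, because $A\le K$. In the integral we use
\[
X^2\log X\ge X^2\log(2+X)-1-X^2,\qquad
\Big|XW-Z\Big(\frac X2+W\Big)\Big|\le\frac12W^2+2X^2+2Z^2.
\]
Finally, $|Z|\le C\theta|\theta_z|$ by \eqref{eq:A} and $\theta\ge\theta_*$.
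\end{proof}

\subsection{Moment of the temperature}
In case (N), let $\vartheta\equiv1$. In case (D), fix a smooth function $\vartheta$ on $[0,1]$ with $\vartheta(0)=\theta_w$ and $\vartheta=1$ on $[\frac12,1]$. In this subsection $\Psi$ and its derivatives are evaluated at $\theta-\vartheta(u)$.

\begin{lemma}\label{lem:temp}
We have
\[
\frac d{dt}\int\sigma^{-a}\Psi\,dz+c\int A\sigma^{-a}\big(\Psi X^2+\theta^2\theta_z^2\big)dz\le C\int A\sigma^{\frac12}X^2dz.
\]
\end{lemma}

\begin{proof}
View $G=\sigma^{-a}\Psi$ as a function of $(u,\theta)$. By \eqref{eq:V},
\[
\frac d{dt}\int G\,dz=-\int Aq\,dz+\int G_\theta\,g\,dz-\big(G_u\tau+\beta AG_\theta\theta_z\big)\big|_{z=0},
\]
where $q=G_{uu}\omega^2+(1+\beta)G_{u\theta}\omega\theta_z+\beta G_{\theta\theta}\theta_z^2$. The boundary contribution equals $-a\Psi\tau\le0$ in case (N). It vanishes in case (D), since $\Psi=\Psi'=0$ at the wall.

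The terms of $q$ which contain no derivative of $\vartheta$ are
\[
q_0=\sigma^{-a}\big(a(a+1)\Psi X^2+a(1+\beta)\Psi'X\theta_z+\beta\Psi''\theta_z^2\big).
\]
One checks directly that $(\Psi')^2\le2\Psi\Psi''$. Hence, by the choice of $a$,
\[
a(1+\beta)|\Psi'X\theta_z|\le\frac a2\Psi X^2+a(1+\beta)^2\Psi''\theta_z^2\le\frac a2\Psi X^2+\frac\beta2\Psi''\theta_z^2 .
\]
Thus $q_0\ge\frac12\sigma^{-a}(a\Psi X^2+\beta\Psi''\theta_z^2)$.

The other terms of $q$ are supported in $\{u\le\frac12\}$. Since $|\Psi'|+\Psi''\le C\theta^3$, they satisfy
\[
|q-q_0|\le C\big(\theta^3\omega^2+\Psi''\omega|\theta_z|\big)\mathbf 1_{u\le\frac12}\le\frac\beta4\sigma^{-a}\Psi''\theta_z^2+C\theta^3\sigma^{\frac12}X^2 .
\]
For the source we have $|G_\theta g|\le bA|\Psi'|\sigma^{2-a}X^2\le CA\theta^3\sigma^{1/2}X^2$. To conclude, use $C\theta^3\le\frac a4\Psi+C'$, $\sigma^{1/2}\le\sigma^{-a}$ and $\Psi''\ge c\theta^2$.
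\end{proof}

For a constant $\Lambda>0$, define the entropy
\begin{equation}\label{eq:S}
S(V,\eta)=\sigma^{\frac12}n\log(\sigma n)+\sigma^{-\frac12}+\Lambda\sigma^{-a}n\,\Psi(\theta-\vartheta(\eta)).
\end{equation}
Then $S\,d\eta=\big(\sigma^{1/2}(X-\log X)+\Lambda\sigma^{-a}\Psi\big)dz$. Since $X-\log X$ is comparable to $1+X+|\log X|$, we have
\begin{equation}\label{eq:SH}
c\big(H+\sigma^{-\frac12}\big)\le S\le C\big(H+\sigma^{-\frac12}\big).
\end{equation}
The Hessian of $S$ with respect to $V\in(0,\infty)^2$ is
\begin{equation}\label{eq:Hess}
\nabla_V^2S\,\xi\cdot\xi=n^{-1}\big(\sigma^{\frac12}\xi_1^2+\Lambda\sigma^{-a}\Psi''\,(\xi_2-\theta\xi_1)^2\big),
\end{equation}
which is positive definite.

\begin{proposition}\label{prop:H}
There is a choice of $\Lambda$, depending only on $K,\theta_*,\theta_w,b,a$, such that
\[
\frac d{dt}\int_0^1S\,d\eta+c\int_0^1D\,d\eta\le C\int_0^1S\,d\eta .
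\]
\end{proposition}

\begin{proof}
Add $\Lambda$ times Lemma \ref{lem:temp} to Lemma \ref{lem:shear}, with $\Lambda$ so large that the term $\theta^2\theta_z^2$ on the right is absorbed. Next use $CX^2\le\frac18X^2\log(2+X)+C'$ and $A\le K$. The remaining right side is $C\int\sigma^{1/2}dz+C\le C\int S\,d\eta$. The remaining dissipation is at least
\[
c\int A\Big(\sigma^{\frac12}\big(X^2\log(2+X)+W^2\big)+\sigma^{-a}\big(\Psi X^2+\theta^2\theta_z^2\big)\Big)dz.
\]
Now $dz=n\,d\eta$, and
\[
nAX^2=\sigma^{-2}\tau,\qquad nAW^2=\tau_\eta^2/\tau,\qquad nA\theta_z^2=\tau\theta_\eta^2 .
\]
Since $X\ge\tau/K$ and $\theta^4\le C(1+\Psi)$, the dissipation dominates $c\int D\,d\eta$.
\end{proof}

By \eqref{eq:V1} and dominated convergence, $\int S\,d\eta$ is continuous at $t=0$. So this inequality can be integrated from $t=0$.

\subsection{Approximate solutions}
Let $h=L/J\le1$ with $J\in\mathbf N$. Set $t_k=kh$ and $I_j=((j-1)h,jh)$.

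We first approximate the data. There are admissible profiles $V_j^0$ ($1\le j\le J$) and $V_k^{\rm in}$ ($k\ge1$), depending on $h$, with the following properties. The step functions equal to $V_j^0$ on $I_j$ and to $V^{\rm in}_k$ on $(t_{k-1},t_k)$ converge to $V^0$ and $V^{\rm in}$ in $L^1$ on $\{t\le T,\ \eta\le\eta_0\}$, for all $T>0$ and $\eta_0<1$. In addition,
\begin{equation}\label{eq:data}
h\sum_j\int_0^1S(V_j^0)\,d\eta+h\sum_{t_k\le T}\int_0^1S(V_k^{\rm in})\,d\eta\le C_T.
\end{equation}
Indeed, replace $(\sigma n,\theta)$ by $(1,1)$ near $\eta=1$, and in case (D) replace $\theta$ by $\theta_w$ near $\eta=0$. Truncate $\theta$ from above, and then $\sigma n$ from above and below. Finally mollify $(\sigma n,\theta)$ and sample it on a fine grid. By \eqref{ass:data}, \eqref{eq:SH} and dominated convergence, each operation can be made to change the data in these $L^1$ norms, and the integral of $S$, by as little as we wish. A diagonal choice gives the claim. From now on $C_T$ may depend on $T$, $L$ and the data, but not on $h$.

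We define $V^h(t,x,\eta)=V_j(t,\eta)$ for $x\in I_j$, starting from $V_j(0)=V_j^0$. On each interval $[t_{k-1},t_k)$, the profile $V_j$ evolves according to Lemma \ref{lem:V} with $R=1/h$. At time $t_k$ we make the upwind step
\begin{equation}\label{eq:up}
V_j(t_k)=(1-\eta)V_j(t_k^-)+\eta V_{j-1}(t_k^-),\qquad 1\le j\le J,
\end{equation}
where $V_0(t_k^-):=V_k^{\rm in}$. We regard the latter as the value of $V^h(t_k^-)$ on $I_0$. The step \eqref{eq:up} preserves admissibility, because it is a convex combination whose weights are Lipschitz in $s$. Hence $V^h$ is defined for all $t\ge0$. For periodic flows one takes $V_0=V_J$ instead.

By \eqref{eq:Hess}, the entropy lost in the upwind step is nonnegative:
\[
\cJ_{j,k}(\eta)=(1-\eta)S(V_j(t_k^-))+\eta S(V_{j-1}(t_k^-))-S(V_j(t_k))\ge0.
\]
A superscript $h$ denotes a quantity computed from $V^h$.

\begin{proposition}\label{prop:unif}
For every $T>0$,
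\begin{equation}\label{eq:unif}
\sup_{t\le T}\int_0^L\!\!\int_0^1S^h+\int_{Q_T}\!\int_0^1D^h+h\sum_{t_k\le T}\sum_{j=1}^J\int_0^1\cJ_{j,k}\,d\eta\le C_T.
\end{equation}
\end{proposition}

\begin{proof}
Let $E(t)=\int_0^L\int_0^1S^h\,d\eta dx$. Between the grid times, Proposition \ref{prop:H} gives $E'+c\iint D^h\le CE$. At $t_k$ we sum the definition of $\cJ_{j,k}$ over $j$. The sum telescopes, and the outflow term has a good sign because $S\ge0$. Thus
\[
E(t_k)+h\sum_j\int_0^1\cJ_{j,k}\,d\eta\le E(t_k^-)+h\int_0^1S(V_k^{\rm in})\,d\eta.
\]
Gronwall's inequality and \eqref{eq:data} finish the proof.
\end{proof}

\section{Bounds on the shear and the temperature}

Fix $T>0$ and $\eta_0<1$, and let $\Omega=Q_T\times(0,\eta_0)$. Constants in this section may depend on $\eta_0$, except in \eqref{eq:sup}. We omit the superscript $h$. The bound on $\pa_\eta\log\tau$ below is the one that rules out separation.

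\begin{lemma}\label{lem:equi}
We have
\begin{equation}\label{eq:sup}
\int_{Q_T}\sup_{0\le\eta<1}\big(\sigma^{-\frac12}\tau+\sigma^{-a}(\theta-1)^2\big)\,dxdt\le C_T.
\end{equation}
Moreover, the following families are bounded and equi-integrable in $L^1(\Omega)$:
\begin{gather}
n,\quad n\theta,\quad n^{-1},\quad\tau\theta^2,\quad\tau^{-1},\quad\theta,\quad\log\tau,\label{eq:equi1}\\
\theta\tau_\eta,\quad\tau\theta_\eta,\quad\theta_\eta,\quad\pa_\eta\log\tau.\label{eq:equi2}
\end{gather}
Since $\theta\ge\theta_*$, the same holds for $\tau$ and $\tau_\eta$.
\end{lemma}

\begin{proof}
By \eqref{eq:A} and $\theta\ge\theta_*$,
\begin{equation}\label{eq:alg}
n^{-1}\le K\tau\theta,\qquad\tau^{-1}\le Kn\theta,\qquad(\tau\theta^2)^{-1}\le Cn.
\end{equation}
For an admissible profile, $\tau$ and $\theta-1$ vanish at $\eta=1$. The weights $\sigma^{-1/2}$ and $\sigma^{-a}$ increase with $\eta$. Therefore
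\begin{align*}
\sup_\eta\sigma^{-\frac12}\tau&\le\int_0^1\sigma^{-\frac12}|\tau_\eta|\,d\eta\le\int_0^1\Big(\sigma^{\frac12}\frac{\tau_\eta^2}\tau+\sigma^{-\frac32}\tau\Big)d\eta\le C\int_0^1D\,d\eta,\\
\sup_\eta\sigma^{-a}(\theta-1)^2&\le\int_0^1\sigma^{-a}\Big(\tau\theta^2\theta_\eta^2+\frac{(\theta-1)^2}{\tau\theta^2}\Big)d\eta\le C\int_0^1(D+H)\,d\eta.
\end{align*}
Together with \eqref{eq:unif}, this proves \eqref{eq:sup}. In particular $\theta$ is bounded in $L^2(\Omega)$.

By \eqref{eq:unif}, the functions $n\log(2+n)$, $n\theta^4$, $\tau\log(2+\tau)$ and $\tau\theta^4$ are bounded in $L^1(\Omega)$. Hence $n$ and $\tau$ are equi-integrable. So are $n\theta$ and $\tau\theta^2$, because for every $M>0$,
\[
n\theta\le Mn+M^{-3}n\theta^4,\qquad\tau\theta^2\le M^2\tau+M^{-2}\tau\theta^4.
\]
The rest of \eqref{eq:equi1} follows from \eqref{eq:alg} and $|\log\tau|\le\tau+\tau^{-1}$.

Finally, on $\Omega$ we have
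\begin{align*}
|\theta\tau_\eta|&\le C(D\,\tau\theta^2)^{\frac12},&|\tau\theta_\eta|&\le C(D\,\tau)^{\frac12},\\
|\theta_\eta|&\le C(D\,n)^{\frac12},&|\pa_\eta\log\tau|&\le C(D\,\tau^{-1})^{\frac12}.
\end{align*}
In each product the first factor is bounded in $L^1$ and the second is equi-integrable. The Cauchy--Schwarz inequality gives the claim for \eqref{eq:equi2}.
\end{proof}

\section{Hypoelliptic compactness}

This section is devoted to the following result.

\begin{proposition}\label{prop:comp}
Along a subsequence, $V^h$ converges a.e.\ in $\R_+\times(0,L)\times(0,1)$ to a function $V$ with values in $(0,\infty)^2$.
\end{proposition}

Fix $T>0$ and $\chi\in C_c^\infty((0,\infty)^2)$, and let $f^h=\chi(V^h)$. For $\psi\in C_c^\infty((0,1))$, set
\[
m_\psi(t,x)=\int_0^1\psi f^h\,d\eta .
\]
Constants may now depend on $T$, $\chi$ and $\psi$.

\subsection{The renormalized equation}

\begin{lemma}\label{lem:ren}
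The family $\pa_\eta f^h$ is bounded in $L^2(Q_T\times I)$ for each compact interval $I\subset(0,1)$. Moreover, there are uniformly bounded functions $p^h,q^h$ such that
\[
p^h-m_\psi\to0,\qquad q^h-m_{\eta\psi}\to0\qquad\text{in }L^1(Q_T),
\]
and such that $\pa_tp^h+\pa_xq^h$ is bounded in the space of measures on $Q_T$.
\end{lemma}

\begin{proof}
Let $\eta\in I$ and $V^h\in\operatorname{supp}\chi$. Then $n,\theta,\tau$ are bounded above and below, and $n=A(\theta)/\tau$. Hence $|\pa_\eta V^h|^2+|F^h|^2\le CD^h$, which gives the first claim. Between the grid times, \eqref{eq:V3} yields
\[
\pa_tm_\psi=-\int_0^1\pa_\eta\big(\psi\nabla\chi(V^h)\big)\cdot F^h\,d\eta+\int_0^1\psi\,\pa_2\chi(V^h)\min(b\tau^h,n^h/h)\,d\eta,
\]
and therefore
\begin{equation}\label{eq:mt}
|\pa_tm_\psi|\le C\Big(1+\int_0^1D^h\,d\eta\Big).
\end{equation}
The same bound holds for $m_{\eta\psi}$.

Now consider the upwind step, and write $f_j^\pm$ for the values of $f^h$ on $I_j$ at times $t_k$ and $t_k^-$. By \eqref{eq:Hess}, there is $M$ such that $MS\pm\chi$ and $MS\pm\chi^2$ are convex on $(0,\infty)^2$ for all $\eta\in I$. Applying their convexity to \eqref{eq:up}, we get
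\begin{align}
\big|f_j^+-(1-\eta)f_j^--\eta f_{j-1}^-\big|&\le M\cJ_{j,k},\label{eq:gap}\\
\big|(f_j^+)^2-(1-\eta)(f_j^-)^2-\eta(f_{j-1}^-)^2\big|&\le M\cJ_{j,k}.\notag
\end{align}
Since $\chi$ is bounded, these two inequalities imply
\begin{align}
\eta(1-\eta)|f_j^--f_{j-1}^-|^2&=(1-\eta)(f_j^-)^2+\eta(f_{j-1}^-)^2-\big((1-\eta)f_j^-+\eta f_{j-1}^-\big)^2\notag\\
&\le C\cJ_{j,k}.\label{eq:var}
\end{align}

For $t\in[t_{k-1},t_k)$, define
\begin{gather*}
d^h=m_{\eta\psi}(t_k^-,x)-m_{\eta\psi}(t_k^-,x-h),\\
p^h=m_\psi-\frac{t-t_{k-1}}h\,d^h,\qquad q^h=\frac1h\int_{x-h}^xm_{\eta\psi}(t_k^-,x')\,dx'.
\end{gather*}
By \eqref{eq:var} and \eqref{eq:unif} on $[0,T+1]$,
\[
\|d^h\|_{L^2(Q_T)}^2\le Ch^2\sum_{t_k\le T+1}\sum_j\int_0^1\cJ_{j,k}\,d\eta\le Ch.
\]
We have $|p^h-m_\psi|\le|d^h|$ and $|q^h-m_{\eta\psi}(t_k^-,x)|\le|d^h|$. By \eqref{eq:mt}, the difference $m_{\eta\psi}(t_k^-,x)-m_{\eta\psi}(t,x)$ is $O(h)$ in $L^1(Q_T)$. This proves the two convergences.

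Between the grid times we have $\pa_xq^h=d^h/h$, so that $\pa_tp^h+\pa_xq^h=\pa_tm_\psi$. This is bounded in $L^1$ by \eqref{eq:mt}. The jump of $p^h$ at $t_k$, for $x\in I_j$, is
\[
m_\psi(t_k)-m_\psi(t_k^-)+d^h=\int_0^1\psi\big(f_j^+-(1-\eta)f_j^--\eta f_{j-1}^-\big)d\eta .
\]
By \eqref{eq:gap} and \eqref{eq:unif}, these jumps form a measure of bounded mass.
\end{proof}

\subsection{Velocity averages}
We use the div--curl lemma in the following form \cite{Mu,Ta}. Suppose that $(p_i^h,q_i^h)\rightharpoonup(p_i,q_i)$ weak-$*$ in $L^\infty(Q_T)$ for $i=1,2$, and that $\pa_tp_i^h+\pa_xq_i^h$ is bounded in the space of measures. Then these divergences are precompact in $H^{-1}_{\rm loc}$, and
\[
p_1^hq_2^h-p_2^hq_1^h\to p_1q_2-p_2q_1\quad\text{in the sense of distributions.}
\]

\begin{lemma}\label{lem:avg}
The family $f^h$ is precompact in $L^2(Q_T\times(0,1))$.
\end{lemma}

\begin{proof}
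Take a subsequence with $f^h\rightharpoonup f$ weak-$*$, and put $g^h=f^h-f$. Let $\psi_1,\psi_2\in C_c^\infty((0,1))$ and $\phi\in C_c^\infty(Q_T)$. Apply the div--curl lemma to the pairs given by Lemma \ref{lem:ren} for $\psi_1$ and $\psi_2$. After subtracting the weak limits, we obtain
\begin{equation}\label{eq:kernel}
\int_{Q_T}\phi\int_0^1\!\!\int_0^1k(\eta,\eta')\,g^h(t,x,\eta)\,g^h(t,x,\eta')\,d\eta d\eta'dxdt\to0
\end{equation}
for $k=(\eta'-\eta)\psi_1(\eta)\psi_2(\eta')$.

These kernels span a dense subspace of $L^1((0,1)^2)$, since a bounded function orthogonal to all of them vanishes a.e.\ off the diagonal. As $g^h$ is uniformly bounded, \eqref{eq:kernel} holds for every $k\in L^1$. The choice $k=\psi(\eta)\psi(\eta')$ shows that $\int\psi g^h\,d\eta\to0$ in $L^2(Q_T)$ for every $\psi$.

Let $g^h_\varepsilon$ be the mollification of $g^h$ in $\eta$ at scale $\varepsilon$, and let $I\subset(0,1)$ be a compact interval. For each small $\varepsilon$, dominated convergence gives $g^h_\varepsilon\to0$ in $L^2(Q_T\times I)$. By Lemma \ref{lem:ren}, $\|g^h-g^h_\varepsilon\|_{L^2(Q_T\times I)}\le C\varepsilon$. Hence $g^h\to0$ in $L^2(Q_T\times I)$. Since $g^h$ is bounded and $I$ is arbitrary, the lemma follows.
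\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Choose $\chi_m\in C_c^\infty((0,\infty)^2)$ equal to $1$ on $B_m=[1/m,m]^2$. By Lemma \ref{lem:avg} and a diagonal argument, along a subsequence $\chi_m(V^h)V^h$ converges in $L^2(Q_T\times(0,1))$ for all $m$ and $T$.

By Lemma \ref{lem:equi}, the functions $n^h$, $1/n^h$ and $n^h\theta^h$ are bounded in $L^1(\Omega)$, and $\theta^h\ge\theta_*$. So the measure of $\{V^h\notin B_m\}\cap\Omega$ tends to zero as $m\to\infty$, uniformly in $h$. Therefore $V^h$ is a Cauchy sequence in measure on each $\Omega$, and a further subsequence converges a.e. By Fatou's lemma and the same bounds, the limit takes its values in $(0,\infty)^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:1} and Theorem \ref{thm:2}}

Let $V=(n,n\theta)$ be the limit in Proposition \ref{prop:comp}, and let $\tau=A(\theta)/n$. Then $\theta\ge\theta_*$.

\medskip\noindent\emph{Convergence of the fluxes.}
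By Lemma \ref{lem:equi} and Vitali's theorem, $V^h$, $\tau^h$, $\theta^h$ and $\log\tau^h$ converge in $L^1(\Omega)$. By the Dunford--Pettis theorem, the $\eta$-derivatives of the last three converge weakly in $L^1(\Omega)$. Their limits are necessarily $\tau_\eta$, $\theta_\eta$ and $\pa_\eta\log\tau$. Thus
\begin{equation}\label{eq:W11}
\tau,\ \theta,\ \log\tau\in L^1\big(Q_T;W^{1,1}(0,\eta_0)\big).
\end{equation}

For products we use the following fact. Suppose that $v^h\to v$ a.e., that $w^h\rightharpoonup w$ in $L^1(\Omega)$, and that $v^hw^h$ is bounded and equi-integrable in $L^1(\Omega)$. Then $v^hw^h\rightharpoonup vw$. Indeed, by Egorov's theorem there are sets of nearly full measure on which $v$ is bounded and $v^h\to v$ uniformly. On these sets every weak limit point of $v^hw^h$ equals $vw$.

This fact applies to $\theta^h\tau^h_\eta$, $\tau^h\theta_\eta^h$ and $\beta(\theta^h)\tau^h\theta^h_\eta$. Hence $F^h\rightharpoonup F$ in $L^1(\Omega)$, and condition (i) holds. It also applies to $(\tau^h)^{-1/2}\tau^h_\eta$ and $(\tau^h)^{1/2}\theta^h\theta^h_\eta$, which are bounded in $L^2(\Omega)$. Then \eqref{eq:main} follows from \eqref{eq:unif}, \eqref{eq:SH}, Fatou's lemma and weak lower semicontinuity. Finally, $\min(b\tau^h,n^h/h)\to b\tau$ a.e.\ because $n>0$. The convergence holds in $L^1(\Omega)$ as well, since $\tau^h$ is equi-integrable.

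\medskip\noindent\emph{Boundary values and positivity.}
By \eqref{eq:W11}, for a.e.\ $(t,x)$ the functions $\theta$ and $\log\tau$ are continuous on $[0,1)$. In particular $\tau>0$ there. The trace inequality in $W^{1,1}(0,\frac12)$ gives $\log\tau|_{\eta=0}\in L^1(Q_T)$. The remaining part of \eqref{eq:main2} follows from \eqref{eq:sup} and Fatou's lemma. It implies that $(\tau,\theta)\to(0,1)$ as $\eta\to1$, for a.e.\ $(t,x)$. In case (D), the identity $\theta^h=\theta_w+\int_0^\eta\theta_\eta^h\,d\eta'$ passes to the limit. So condition (ii) holds.

Since $n\theta=\mu(\theta)/\tau$ is continuous and positive on $[0,1)$, the map $\eta\mapsto\int_0^\eta n\theta\,d\eta'$ has a $C^1$ inverse with positive derivative. This proves all the assertions of Theorem \ref{thm:2}.

\medskip\noindent\emph{The weak formulation.}
Let $\varphi$ be as in (iii), extended by zero for $x\ge L$. We multiply \eqref{eq:V3} by $\varphi$ and integrate between the grid times. There is no boundary term at $\eta=0$, by Lemma \ref{lem:V} and the choice of $\varphi$. We obtain
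\begin{equation}\label{eq:weakh}
\iiint\Big(V^h\cdot\pa_t\varphi-F^h\cdot\pa_\eta\varphi+\min(b\tau^h,n^h/h)\,\varphi_2\Big)+\iint V^h\cdot\varphi|_{t=0}+\Sigma^h=0,
\end{equation}
where $\Sigma^h=\sum_k\iint(V^h(t_k)-V^h(t_k^-))\cdot\varphi(t_k)\,d\eta dx$. By \eqref{eq:up} and a shift in $x$,
\begin{align*}
\Sigma^h={}&\sum_k\int_0^L\!\!\int_0^1\eta V^h(t_k^-,x)\cdot\big(\varphi(t_k,x+h)-\varphi(t_k,x)\big)\,d\eta dx\\
&+\sum_k\int_0^h\!\!\int_0^1\eta V_k^{\rm in}\cdot\varphi(t_k,x)\,d\eta dx.
\end{align*}
The second sum tends to $\iint\eta V^{\rm in}\cdot\varphi|_{x=0}$. By \eqref{eq:unif}, the first sum equals
\[
\sum_k\int_{t_{k-1}}^{t_k}\!\iint\eta V^h(t_k^-)\cdot\pa_x\varphi(t_k)\,d\eta dxdt+O(h).
\]
Testing \eqref{eq:V3} with $\eta\pa_x\varphi(t_k)$ on $(t,t_k)$ shows that we may replace $V^h(t_k^-)$ by $V^h(t)$ here. The total error is at most $Ch(\|F^h\|_{L^1(\Omega)}+\|\tau^h\|_{L^1(\Omega)})$, for a suitable $\Omega$. Hence the first sum tends to $\iiint\eta V\cdot\pa_x\varphi$. Letting $h\to0$ in \eqref{eq:weakh} gives \eqref{eq:weak}, and Theorem \ref{thm:1} follows. \qed

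\begin{thebibliography}{99}
\bibitem{Ar} D. G. Aronson, Bounds for the fundamental solution of a parabolic equation, Bull. Amer. Math. Soc. 73 (1967).
\bibitem{DG} M. Ding and S. Gong, Global existence of weak solution to the compressible Prandtl equations, J. Math. Fluid Mech. 19 (2017).
\bibitem{DL} R. J. DiPerna and P.-L. Lions, On the Cauchy problem for Boltzmann equations: global existence and weak stability, Ann. of Math. 130 (1989).
\bibitem{GD} D. G\'erard-Varet and E. Dormy, On the ill-posedness of the Prandtl equation, J. Amer. Math. Soc. 23 (2010).
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the solution of a transport equation, J. Funct. Anal. 76 (1988).
\bibitem{JLY} H. Jia, Z. Lei and C. Yuan, Global well-posedness and regularity of the dynamical Prandtl equation, arXiv:2606.13134.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
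\bibitem{Lie} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
\bibitem{LWY} C.-J. Liu, Y.-G. Wang and T. Yang, Study of boundary layers in compressible non-isentropic flows, Methods Appl. Anal. 28 (2021).
\bibitem{Mu} F. Murat, Compacit\'e par compensation, Ann. Scuola Norm. Sup. Pisa 5 (1978).
\bibitem{OS} O. A. Oleinik and V. N. Samokhin, \emph{Mathematical Models in Boundary Layer Theory}, Chapman \& Hall/CRC, 1999.
\bibitem{QL} Y. Qin and J. Liu, Global existence and decay estimates of solutions for the compressible Prandtl type equations in Sobolev spaces, arXiv:2611.01925.
\bibitem{Ta} L. Tartar, Compensated compactness and applications to partial differential equations, in \emph{Nonlinear Analysis and Mechanics: Heriot--Watt Symposium}, Vol. IV, Pitman, 1979.
\bibitem{WZ} Y. Wang and Z. Zhang, Blow-up criterion for the 2-D Prandtl equation, arXiv preprint, February 2020.
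\bibitem{WXY} Y.-G. Wang, F. Xie and T. Yang, Local well-posedness of Prandtl equations for compressible flow in two space variables, SIAM J. Math. Anal. 47 (2015).
\bibitem{WZh} Y.-G. Wang and Y.-L. Zhao, Well-posedness of the compressible boundary layer equations with data in the Gevrey class, arXiv:2604.15878.
\bibitem{XZ} Z. Xin and L. Zhang, On the global existence of solutions to the Prandtl's system, Adv. Math. 181 (2004).
\bibitem{XZZ} Z. Xin, L. Zhang and J. Zhao, Global well-posedness and regularity of weak solutions to the Prandtl's system, SIAM J. Math. Anal. 56 (2024).
\end{thebibliography}

\end{document}
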